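\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}%
{\begin{trivlist}\item[\hspace*{\labelsep}{\it Proof.\/}]}%
{\hfill$\Box$\end{trivlist}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{A note on scheduling with rank two processing times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study makespan minimization on unrelated machines when the matrix of processing times has small rank. Chen, Ye and Zhang showed that rank 4 is NP-hard to approximate within $3/2-\epsilon$ and that rank 3 is APX-hard. Maack, Pukrop and Rodriguez Rasmussen later extended the bound $3/2-\epsilon$ to rank 3. For rank 2, only a quasi-polynomial time approximation scheme was known. We settle this last case: rank 2 scheduling has a polynomial time approximation scheme, but no efficient one unless $\mathrm{FPT}=\mathrm{W}[1]$. Under the Exponential Time Hypothesis, the best exponent in the running time of such a scheme is $(1/\epsilon)^{\Theta(1)}$.

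\vskip 2mm\noindent{\bf Keywords.} Scheduling, Approximation schemes, Parameterized complexity
\end{abstract}

\section{Introduction}
Bhaskara et al.~\cite{low} proposed to classify instances of makespan minimization by the rank of the matrix of processing times. In their problem $LRS(D)$, each of $m$ machines has a nonnegative $D$-dimensional {\em speed vector} and each of $n$ jobs has a nonnegative $D$-dimensional {\em size vector}. The time $p_{ij}$ that job $j$ takes on machine $i$ is the inner product of the two. For $D=2$ this covers every nonnegative matrix of rank two, since the cone spanned by its columns is generated by two of them.

The two extremes are classical. $LRS(1)$ is scheduling on related machines. It has a polynomial time approximation scheme (PTAS) by Hochbaum and Shmoys~\cite{HS}. Jansen~\cite{Jansen} gave an efficient scheme (EPTAS), that is, one with running time $f(\epsilon)|I|^{O(1)}$, where $|I|$ is the input length. For unbounded rank, Lenstra et al.~\cite{LST} gave a 2-approximation and ruled out ratios below $3/2$ unless $\mathrm{P}=\mathrm{NP}$.

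In between, Bhaskara et al.\ proved APX-hardness for $D=4$ and hardness within $3/2-\epsilon$ for $D=7$. Chen, Ye and Zhang~\cite{CYZ} lowered these ranks to 3 and 4, respectively; see also~\cite{CMYZ}. Maack, Pukrop and Rodriguez Rasmussen~\cite{MPR} then obtained the bound $3/2-\epsilon$ for $D=3$. For $D=2$, the best algorithm we know of is the quasi-polynomial time scheme of~\cite{low}. Polynomial time schemes were known for problems that $LRS(2)$ contains up to arbitrarily small error, such as inclusive processing sets on identical machines~\cite{OLL} and a special case of them on related machines~\cite{EL}.

In this paper we carry the classification down to rank 2 from both sides. We give a PTAS for $LRS(2)$ (Theorem~\ref{th:ptas}), and we show that $LRS(2)$ has no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$ (Theorem~\ref{th:hard}). Hence, under this assumption, $LRS(D)$ has an EPTAS exactly when $D=1$ and a PTAS exactly when $D\le2$. We do not raise the factor $3/2$ for $D\ge3$, which equals the best known bound for unbounded rank.

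Our algorithm starts from the idea of~\cite{low}: sweep over the ratio of the two coordinates, and use that only $O(\log n)$ scales matter at any moment. Keeping an exact counter for each scale takes quasi-polynomial time. We store each counter with a precision that depends on the number of much larger jobs and much faster machines. The numbers of bits then telescope to $O(\log n)$ in total. The difficulty is that rounding errors accumulate along the sweep. We control them by first making the instance sparse, with a two-dimensional version of the linear grouping of Fernandez de la Vega and Lueker~\cite{FL}. The lower bound is a reduction from multidimensional subset sum. It uses tight loads and pairs of true and false jobs as in~\cite{CYZ,MJ}, and it encodes eligibility by a geometrically growing coordinate as in~\cite{low,MJ}.

\section{A PTAS for rank 2 scheduling}
This section is devoted to the following theorem.

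\begin{theorem}\label{th:ptas}
For every $0<\epsilon\le1/2$, there is a deterministic $(1+\epsilon)$-approximation algorithm for $LRS(2)$ with running time $(|I|/\epsilon)^{O(\epsilon^{-3}\log^3(1/\epsilon))}$.
\end{theorem}

It suffices to reach the ratio $1+O(\epsilon)$. We assume that $K=1/\epsilon$ is a power of two and $K\ge64$. Let $q=2^{1/K}\le1+\epsilon$ and $c=K\log_2K$, so that $q^{-c}=\epsilon$. We also fix
\[
R=4c,\qquad \kappa=4(2c+1)(4R+2)^2+6,\qquad \Lambda=2K^3+\kappa+2,
\]
\[
C_0=2R+K\lceil\log_2(4K^2\kappa)\rceil,\qquad C=C_0+3R,\qquad \tau=1+19\epsilon .
\]
Note that $R,C=O(c)$ and $\Lambda=K^{O(1)}$.

\subsection{Jobs and machines as points}
Let $L=\max_j\min_ip_{ij}$. Then $L\le\OPT\le nL$, and we may assume $L>0$. Replace the zero entries of all vectors by a positive number so small that no $p_{ij}$ grows by more than $\epsilon L/n$. Then round all entries up to powers of $q$. The optimum grows by a factor $1+O(\epsilon)$, and all exponents are polynomial in $|I|/\epsilon$. We try the $O(K\log n)$ relevant powers of $q$ as the target makespan and scale the target to 1. It remains to find a schedule of makespan $1+O(\epsilon)$ whenever $\OPT\le1$.

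For a point $v=(X,Y)\in\mathbb{Z}^2$, let $\omega(v)=(q^X,q^Y)$. We say that $v$ lies in {\em column} $X$, in {\em row} $Y$, and on {\em diagonal} $t(v)=X-Y$. Points and vectors are compared coordinatewise, and distances are measured in the maximum norm. For an integer $s$ we write $v+s=(X+s,Y+s)$. Thus $\omega(v+K)=2\omega(v)$.

An {\em item at $v$} is a real or auxiliary job with size vector $\omega(v)$. A machine is {\em at} $(\alpha,\beta)$ if its speed vector is $(q^{-\alpha},q^{-\beta})$. On this machine, an item at $(X,Y)$ takes time
\[
q^{X-\alpha}+q^{Y-\beta}.
\]
The jobs and machines of an instance are called its {\em objects}, and we use the name of an object for its point as well.

\vskip 2mm\noindent\textbf{Observation.} Moving an item to a smaller point, or a machine to a larger point, increases no processing time. A set of items with load at most $T$ on machine $i$ has total size vector at most $T\omega(i)$. A set with total size vector at most $\lambda\omega(i)$ has load at most $2\lambda$ on $i$.
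\vskip 2mm

The machines on a fixed diagonal $t$ are related machines, because the time above equals $(q^{X-t}+q^Y)q^{-\beta}$. For related machines, the scheme of~\cite{HS} computes a $(1+\epsilon)$-approximate schedule in time $|I|^{O(1/\epsilon^2)}$. Running it with accuracy $\epsilon/10$ on close rational approximations of the data gives a deterministic {\em test} for a multiset of items and a diagonal $t$. The test accepts whenever the items fit on the machines of diagonal $t$ with makespan $\tau$. Whenever it accepts, it returns a schedule of makespan at most $(1+\epsilon)\tau$. On a diagonal without machines it accepts only the empty multiset.

Exchanging the two coordinates turns rows into columns and $t$ into $-t$. We call this the {\em mirror image}, and we mark the mirror image of a quantity by a star.

\subsection{Guests and hosts}
All rounding errors will be paid for by attaching small objects to much larger ones.

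\begin{lemma}\label{le:guest}
Suppose that some objects are declared {\em guests}, that each guest has an object as its {\em host}, and that for every object $o$ the vectors $\omega(\cdot)$ of the guests of $o$ sum to at most $\epsilon\omega(o)$. Suppose that the jobs which are not guests are scheduled with makespan $T\le2$, possibly using guest machines. Then we can schedule all jobs on the machines which are not guests with makespan at most $T+16\epsilon$, in polynomial time.
\end{lemma}
\begin{proof}
Let the parent of a guest be its host, and let the parent of any other job be its machine. Passing from a guest to its host multiplies the first coordinate of $\omega$ by at least $1/\epsilon$. Passing from a job to its machine multiplies it by at least $1/2$. On a cycle, every step of the second kind would be followed by one of the first kind, so there is no cycle. We obtain a forest whose roots are the machines that are not guests. Put each job on the root of its tree.

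Let $\mu(o)$ be the total size vector of the jobs in the subtree of $o$. We show $\mu(o)\le4\omega(o)$ by induction from the leaves. The subtrees of the guests of $o$ contribute at most $4\epsilon\omega(o)$. So a job has $\mu(o)\le(1+4\epsilon)\omega(o)$, and a machine has $\mu(o)\le((1+4\epsilon)T+4\epsilon)\omega(o)\le4\omega(o)$. The same two estimates bound the load of a root by $(1+4\epsilon)T+8\epsilon\le T+16\epsilon$.
\end{proof}

For the instance at hand, let
\[
\Phi(Y,t)=\text{the number of objects in rows $\ge Y$ and on diagonals $\ge t-2R$}.
\]
This function is nonincreasing in both arguments.

\begin{lemma}\label{le:host}
Let $\mathcal Z$ be a finite multiset of points. Suppose that whenever $\mathcal Z$ has a member in row $Y$ on diagonal $t$, it has at most $\kappa\Phi(Y+C_0,t)$ members in row $Y$ on diagonals $\ge t$. Then we can assign the members of $\mathcal Z$ to objects, in polynomial time, so that the vectors $\omega(\cdot)$ of the members assigned to any object $o$ sum to at most $\frac\epsilon2\omega(o)$.
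\end{lemma}
\begin{proof}
Treat each row $Y$ from right to left. Assign a member $v$ to an object that is counted in $\Phi(Y+C_0,t(v))$ and has so far received fewer than $\kappa$ members of this row. Such an object $o$ exists by assumption. If $o$ lies in row $Y+s$, then $s\ge C_0$, and the column of $o$ exceeds that of $v$ by at least $s-2R$. Hence $\omega(v)\le q^{2R-s}\omega(o)$. Since $1-q^{-1}\ge1/(2K)$, we have
\[
\kappa\sum_{s\ge C_0}q^{2R-s}\le2K\kappa\,q^{2R-C_0}\le\epsilon/2,
\]
which proves the lemma.
\end{proof}

\subsection{Making the instance sparse}
Let $N(v)$ be the number of objects $o$ with $o\ge v+C_0$. An instance is {\em sparse} if every point $v$ that carries an object carries at least $N(v)/2$ objects.

\begin{lemma}\label{le:sparse}
From an instance $I$ we can compute in polynomial time a sparse instance $I'$ with the following properties. It has no more jobs and no more machines than $I$, and it occupies only points occupied in $I$. Moreover,
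\begin{itemize}
\item[(a)] if $\OPT(I)\le1$, then $\OPT(I')\le1+16\epsilon$;
\item[(b)] a schedule of $I'$ with makespan $T\le2$ can be turned, in polynomial time, into a schedule of $I$ with makespan at most $T+16\epsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof $N$ and $\Phi$ refer to $I$. Objects at points with $N(v)=0$ are kept. For any other point $v$, let $\Gamma(v)$ be the largest power of two not exceeding $N(v)$. The objects at $v$ have {\em row type} if at least half of the objects counted in $N(v)$ lie on diagonals $\ge t(v)$, and {\em column type} otherwise.

A {\em class} consists of all jobs of row type with a given row and a given value $\Gamma$, or of all such machines. Classes of column type are defined in the same way with columns. Each class is a chain $o_1\ge o_2\ge\dots\ge o_r$. Replace it by objects $o'_1,\dots,o'_{r'}$ of the same kind, where $r'=\Gamma\lfloor r/\Gamma\rfloor$ and $o'_k$ is placed at the point of $o_{\Gamma\lceil k/\Gamma\rceil}$. Then
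\begin{equation}\label{eq:shift}
o'_k\le o_k\quad(1\le k\le r'),\qquad\qquad o_{k+\Gamma}\le o'_k\quad(1\le k\le r-\Gamma).
\end{equation}
By the first inequality, $N$ does not increase at any point. A point $v$ that receives a new object receives at least $\Gamma(v)\ge N(v)/2$ of them. So the resulting instance $I'$ is sparse.

Call the first $\min\{\Gamma,r\}$ objects of each class its {\em leaders}. Consider a leader of row type at $v=(X,Y)$. To the right of $v$ we have $\Gamma\le\Gamma(v)$, and for each value of $\Gamma$ the row has at most two classes. So the number of leaders of row type in row $Y$ on diagonals $\ge t(v)$ is at most
\[
4\Gamma(v)\le4N(v)\le8\Phi(Y+C_0,t(v)).
\]
The mirror image holds for column type. By Lemma~\ref{le:host} and its mirror image, any set of leaders can be given hosts in $I$ as Lemma~\ref{le:guest} requires.

\vskip 1mm\noindent\textbf{Completeness.} Take a schedule of $I$ with makespan at most 1, and make the leader machines guests. Lemma~\ref{le:guest} empties these machines and gives makespan at most $1+16\epsilon$. Replace each machine $o_{k+\Gamma}$ by $o'_k$. Replace each job $o_k$ by $o'_k$, or delete it if $k>r'$. By~(\ref{eq:shift}) no load grows, which proves (a).

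\vskip 1mm\noindent\textbf{Soundness.} Take a schedule of $I'$. Replace each machine $o'_k$ by $o_k$. Replace each job $o'_k$ by $o_{k+\Gamma}$, or delete it if $k+\Gamma>r$. Again no load grows, and all jobs of $I$ except the leaders are now scheduled. Make the leader jobs guests and apply Lemma~\ref{le:guest}. This proves (b).
\end{proof}

From now on, all notation refers to the sparse instance $I'$. We may assume that it has a job, and that for every job $j$ there is a machine $i$ with $j\le i+K$, since otherwise $\OPT(I')>2$.

\subsection{Construction of plans}
We now define what the dynamic program will search for.

\vskip 1mm\noindent\textbf{The region.} Let $W=\lceil K\log_2(2n/\epsilon)\rceil$. A point $v$ is {\em deep} if $v+W\le i$ for some machine $i$. A job at such a point takes time at most $\epsilon/n$ on $i$. A point $v$ is {\em high} if no machine $i$ satisfies $v\le i+K$. Let $t_{\max}$ be the largest $|t(o)|$ over all objects $o$, and let $\Omega$ be the set of points $v$ with $|t(v)|\le t_{\max}+2R$ that are neither deep nor high. Each diagonal that meets $\Omega$ does so in $W+K$ consecutive points. Every job is deep or lies in $\Omega$.

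\vskip 1mm\noindent\textbf{Precision.} For $v=(X,Y)$, write $v^{\rightarrow}=(X+1,Y)$ and $v^{\uparrow}=(X,Y+1)$, and let
\[
A(v)=\Phi(Y+C,t(v)),\qquad B(v)=1+\Phi(Y-R,t(v)).
\]
Let $G(v)$ be the largest power of two not exceeding $\max\{1,A(v)\}$. Let $g(v)$ be the largest power of two not exceeding $\max\{1,G(v)^3/B(v)^2\}$. Then $g(v)\le G(v)\le B(v)$. The functions $A$, $B$ and $G$ do not decrease when $v$ moves left along its row or down along its diagonal.

Two facts follow from the definitions. If $w$ is within distance $R$ of $v$, then
\begin{equation}\label{eq:near}
N(w)\ge A(v),\quad\text{and all objects at $w$ are counted in $B(v)$.}
\end{equation}
Indeed, an object $o$ counted in $A(v)$ satisfies $o\ge v+(C-2R)=v+R+C_0\ge w+C_0$. Also, $w$ lies in a row $\ge Y-R$ and on a diagonal $\ge t(v)-2R$.

A nonnegative integer is {\em row-cheap at $v$} if it is a multiple of $g(v)$ and is at most $\Lambda B(v)$. It is {\em column-cheap at $v$} if the same holds with $g^*(v)$ and $B^*(v)$.

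\vskip 1mm\noindent\textbf{Tokens.} A point $v$ is {\em active} if some object is within distance $R$ of it. It is a {\em step} if $G(v)>G(v^{\rightarrow})$. We give $v$
\[
z(v)=(2c+1)(g(v)-1)\,[v\text{ is active}]+3(G(v)-1)\,[v\text{ is a step}]
\]
row tokens and, in the mirror image, $z^*(v)$ column tokens. Here $[\cdot]$ is 1 if the condition holds and 0 otherwise. For a function $h$ on points, we write $\bar h(X,Y)=\sum_{X'\ge X}h(X',Y)$. Sparsity is used only in the next lemma.

\begin{lemma}\label{le:token}
For every point $v$ we have $\bar z(v)\le\kappa A(v)$.
\end{lemma}
\begin{proof}
Points with $G=1$ have no row tokens. Fix a power of two $\gamma$ with $2\le\gamma\le A(v)$. The points of the row of $v$ with $G=\gamma$ form an interval, which contains at most one step. Let $w_1,w_2,\dots$ be its active points from right to left.

Each $w_k$ has an occupied point within distance $R$. By sparsity and~(\ref{eq:near}), that point carries at least $\gamma/2$ objects, and they are counted in $B(w_l)$ for all $l\ge k$. An occupied point is within distance $R$ of at most $2R+1$ points of the row. Therefore $B(w_k)\ge k\gamma/(4R+2)$, and
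\[
\sum_k(g(w_k)-1)\le\sum_k\frac{\gamma^3}{B(w_k)^2}\le\gamma(4R+2)^2\sum_k\frac1{k^2}\le2(4R+2)^2\gamma .
\]
So the interval has at most $\kappa\gamma/2$ row tokens. The values of $\gamma$ sum to at most $2A(v)$.
\end{proof}

\noindent\textbf{Plans.} A {\em slot at $v$} is room for jobs of total size vector $\omega(v)$. A slot may be moved left or down, since this only shrinks it. It may also be cut into two slots at $v-K$. A {\em plan} consists of the nonnegative integers in Table~\ref{ta:plan}, for all $v\in\Omega$. They are zero outside $\Omega$.

\begin{table}[!hbp]
\begin{center}
\caption{Variables of a plan at the point $v$}\label{ta:plan}
\begin{tabular}{|l|l|l|}
\hline Variable & Meaning & Values\\
\hline $u_t(v)$, $-c<t-t(v)\le c$ & items given to diagonal $t$ & row-cheap\\
\hline $u_t(v)$, $t-t(v)=-c$ & items given to diagonal $t$ & column-cheap\\
\hline $H(v)$ & slots moved one point left & row-cheap\\
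\hline $V(v)$ & slots moved one point down & column-cheap\\
\hline $f(v)$ & slots cut into two & unrestricted\\
\hline
\end{tabular}
\end{center}
\end{table}

Let $n_v$ be the number of jobs at $v$. A plan must satisfy two conditions.
\begin{itemize}
\item[(P1)] For every $v\in\Omega$,
\[
n_v+H(v)+V(v)+f(v)\le\sum_tu_t(v)+H(v^{\rightarrow})+V(v^{\uparrow})+2f(v+K)+z(v)+z^*(v).
\]
\item[(P2)] For every $t$, the multiset with $u_t(v)$ items at each $v$ passes the test for diagonal $t$.
\end{itemize}

\subsection{From Plans to Scheduling}
\begin{lemma}\label{le:sound}
From a plan we can compute a schedule of $I'$ with makespan at most $1+38\epsilon$.
\end{lemma}
\begin{proof}
Regard each item of the plan, and each token in $\Omega$, as a slot at its point. Visit the points of $\Omega$ in decreasing order of $X+Y$. By (P1), there are enough slots at $v$ to give one to each job at $v$, and to move or cut as many as the plan prescribes. In this way every job that is not deep is traced back to an item or to a token. The jobs traced back to an item or token at $w$ have total size vector at most $\omega(w)$.

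Schedule the items by (P2), and replace each item by its jobs. Put each deep job on a machine where it takes time at most $\epsilon/n$. The makespan is at most $(1+\epsilon)\tau+\epsilon\le1+22\epsilon$.

Since $C\ge C_0$, Lemma~\ref{le:token} shows that the row tokens in $\Omega$ satisfy the assumption of Lemma~\ref{le:host}. The mirror image holds for the column tokens. Assign all tokens to objects accordingly, and let the jobs of each token be guests of its object. Lemma~\ref{le:guest} then gives the required schedule.
\end{proof}

\subsection{From Scheduling to Plans}
\begin{lemma}\label{le:complete}
If $\OPT(I')\le1+16\epsilon$, then a plan exists.
\end{lemma}
\begin{proof}
Fix an optimal schedule. We first define the variables on all of $\mathbb{Z}^2$, and restrict them to $\Omega$ at the end.

\vskip 1mm\noindent\textbf{Step 1: replacing distant jobs by slots.}
Consider a machine at $(\alpha,\beta)$ on diagonal $t$. A job $j$ on it is {\em near} if $|t(j)-t|<c$, {\em left} if $t(j)\le t-c$, and {\em right} if $t(j)\ge t+c$. Near jobs remain items at their own points.

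A left job in row $Y$ fits into a slot in row $Y$ on diagonal $t-c$. That slot takes time $(1+\epsilon)q^{Y-\beta}$, which is at most $1+\epsilon$ times the time of the job. Each left job with $Y>\beta-3c$ gets such a slot of its own.

Every other left job lies in a row $Y_0-sK$, where $s\ge1$ and $\beta-3c<Y_0\le\beta-3c+K$. It needs the fraction $2^{-s}$ of a slot in row $Y_0$ on diagonal $t-c$. For each of the $K$ values of $Y_0$, pack these fractions into slots in nonincreasing order. As they are powers of two, all slots but the last are full, and the pieces can be obtained by repeated cutting. The last slot takes time at most $4\epsilon^3$.

We call the slots created for left jobs, before any cutting, {\em row slots}. Right jobs are replaced by {\em column slots} on diagonal $t+c$ in the mirror image. The load of the machine becomes at most
\[
(1+\epsilon)(1+16\epsilon)+2K\cdot4\epsilon^3\le\tau .
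\]
A row slot lies in a row between $\beta-3c$ and $\beta+K$. So it is within distance $R$ of its machine, it is not at a high point, and it takes time at least $\epsilon^3$. In particular, a machine has at most $2K^3$ row slots. The same holds for column slots.

Let $u^0_t(v)$ be the number of near jobs, row slots and column slots at $v$ on the machines of diagonal $t$. Let
\[
s(v)=\sum_{-c<t-t(v)\le c}u^0_t(v),
\]
which counts the near jobs and row slots at $v$. Let $d(v)$ be the number of near and left jobs at $v$. Let $f^0(v)$ be the number of cuts made at $v$ in row slots and their pieces. Both $s$ and $d$ vanish at inactive points. Every near or left job has its own uncut slot or piece in its row, at its point or further right, where a near job serves as its own slot. Hence
\begin{equation}\label{eq:supply}
\bar s(v)+2\bar f^0(v+K)-\bar d(v)-\bar f^0(v)\ge0 .
\end{equation}
By~(\ref{eq:near}), the near jobs counted in $\bar s(v)$, and the machines of the row slots counted in $\bar s(v)$, are all counted in $B(v)$. So
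\begin{equation}\label{eq:range}
\bar s(v)\le2K^3B(v).
\end{equation}

\vskip 1mm\noindent\textbf{Step 2: postponing the cuts.}
Let $F=0$ in all rows below the lowest job, and define upwards
\[
F(v+K)=\min\left\{\bar f^0(v+K),\ \left\lceil\frac{\bar d(v)+F(v)}2\right\rceil\right\}.
\]
By induction, $0\le F\le\bar f^0$ and $F(v^{\rightarrow})\le F(v)$. Let
\[
S(v)=\bar s(v)+2F(v+K)-\bar d(v)-F(v).
\]
We claim that
\begin{equation}\label{eq:surplus}
0\le S(v)\le\bar s(v)+1 .
\end{equation}
The upper bound holds because $F(v+K)$ is at most the second term of the minimum. If $F(v+K)$ equals the second term, then $S(v)\ge\bar s(v)\ge0$. If it equals the first, then $S(v)\ge0$ by~(\ref{eq:supply}) and $F(v)\le\bar f^0(v)$.

On diagonals $t>t_{\max}+2R$ the functions $s,d,F,A,z$ all vanish. The two recursions below start there with the value zero, and run through each row from right to left.

\vskip 1mm\noindent\textbf{Step 3: rounding the cuts.}
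Let $f'(v)$ be the largest multiple of $G(v-K)$ such that $\bar f'(v)\le F(v)$. It is nonnegative because $\bar f'(v^{\rightarrow})\le F(v^{\rightarrow})\le F(v)$. By the choice of $f'(v)$,
\begin{equation}\label{eq:lump}
0\le F(v)-\bar f'(v)\le G(v-K)-1 .
\end{equation}
We have $G(v)\le G(v-K)\le B(v)$, and all values of $g$ and $G$ are powers of two. So both $f'(v)$ and $f'(v+K)$ are multiples of $g(v)$.

\vskip 1mm\noindent\textbf{Step 4: rounding the items and the moves.}
For $-c<t-t(v)\le c$, let $u_t(v)$ be $u^0_t(v)$ rounded down to a multiple of $g(v)$. These $2c$ numbers are row-cheap by~(\ref{eq:range}). Let $s'(v)$ be their sum. Let $H(v)$ be the largest multiple of $g(v)$ not exceeding
\[
E(v)=H(v^{\rightarrow})+s'(v)-d(v)+2f'(v+K)-f'(v)+z(v).
\]
We show that $H(v)$ is row-cheap. The amount lost by rounding at $v$ is
\[
\lambda(v)=s(v)-s'(v)+E(v)-H(v)\ge0 .
\]
There are three cases.
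\begin{itemize}
\item If $v$ is active, then $\lambda(v)\le(2c+1)(g(v)-1)$.
\item If $v$ is an inactive step, then $\lambda(v)\le g(v)-1\le G(v)-1$.
\item Otherwise $s(v)=d(v)=z(v)=0$, $G(v)=G(v^{\rightarrow})$ and $B(v)\ge B(v^{\rightarrow})$. So $g(v)$ divides $g(v^{\rightarrow})$, and hence $H(v^{\rightarrow})$. Then $g(v)$ divides $E(v)$, and $\lambda(v)=0$.
\end{itemize}
Thus $z(v)-\lambda(v)\ge2(G(v)-1)\,[v\text{ is a step}]$ at every point. If $G(v)>1$, then the row contains a step $w\ge v$ with $G(w)=G(v)$. So in all cases
\[
\bar z(v)-\bar\lambda(v)\ge2(G(v)-1).
\]
Summing the recursion along the row gives
\[
H(v)=\bar s(v)-\bar d(v)+2\bar f'(v+K)-\bar f'(v)+\bar z(v)-\bar\lambda(v).
\]
Now apply~(\ref{eq:lump}) at $v$ and at $v+K$, together with~(\ref{eq:range}), (\ref{eq:surplus}) and Lemma~\ref{le:token}. We obtain
\begin{align*}
H(v)&\ge S(v)-2(G(v)-1)+2(G(v)-1)\ge0,\\
H(v)&\le S(v)+G(v-K)+\bar z(v)\le(2K^3+2+\kappa)B(v)=\Lambda B(v).
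\end{align*}
So $H(v)$ is row-cheap, and $H(v)\le E(v)$ reads
\begin{equation}\label{eq:row}
d(v)+H(v)+f'(v)\le s'(v)+H(v^{\rightarrow})+2f'(v+K)+z(v).
\end{equation}

\vskip 1mm\noindent\textbf{Step 5: assembling the plan.}
Apply the mirror image of Steps 2--4 to the right jobs and the column slots. This gives column-cheap numbers $V(v)$ and $u_{t(v)-c}(v)$, numbers of cuts $f''(v)$, and the mirror image of~(\ref{eq:row}). Let $f=f'+f''$. Adding the two inequalities gives the inequality of (P1) at every point of $\mathbb{Z}^2$.

Finally, set all variables outside $\Omega$ to zero. Condition (P2) holds because $u_t\le u^0_t$. For (P1), let $v\in\Omega$. We check that the right-hand side at $v$ does not change. The points $v^{\rightarrow}$, $v^{\uparrow}$ and $v+K$ are not deep, as $v$ is not.

Every point above or to the right of a high point is high. At high points there are no objects, slots or cuts, and $A=A^*=0$. So $H$, $V$ and $f$ were already zero there. Also, $H$ was zero on diagonals $t>t_{\max}+2R$, and $V$ was zero on diagonals $t<-t_{\max}-2R$. This covers all the ways in which $H(v^{\rightarrow})$, $V(v^{\uparrow})$ or $f(v+K)$ can refer to a point outside $\Omega$.
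\end{proof}

\subsection{Finding a plan}
Let $\nu=n+m+1$.

\begin{lemma}\label{le:count}
On any diagonal, there are at most $(\nu/\epsilon)^{O(c)}$ ways to choose a row-cheap number at each point of $\Omega$. The same holds for column-cheap numbers.
\end{lemma}
\begin{proof}
We have $g\ge G^3/(2B^2)$, $G\ge(1+A)/2$ and $B\ge1+A$. So the number of choices at one point is at most
\[
1+\frac{\Lambda B}g\le17\Lambda\left(\frac B{1+A}\right)^3 .
\]
The points of $\Omega$ on diagonal $t$ lie in $W+K$ consecutive rows. In the product
\[
\prod_Y\frac{1+\Phi(Y-R,t)}{1+\Phi(Y+C,t)}
\]
over these rows, all but at most $C+R$ of the numerators cancel. So the product is at most $\nu^{C+R}$. The total number of choices is at most $(17\Lambda)^{W+K}\nu^{3(C+R)}$. This is $(\nu/\epsilon)^{O(c)}$, because $W=O(K\log(\nu/\epsilon))$ and $\log\Lambda=O(\log K)$.
\end{proof}

We can now prove Theorem~\ref{th:ptas}. Let {\em layer $t$} consist of the function $u_t$ and the values of $H$ and $V$ on diagonal $t$. There are polynomially many layers. Since $u_t$ lives on $2c+1$ diagonals, Lemma~\ref{le:count} leaves $(\nu/\epsilon)^{O(c^2)}$ candidates for each layer, and they are easy to list.

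Condition (P2) concerns a single layer, and its test involves a number of items polynomial in $\nu/\epsilon$. Condition (P1) on diagonal $t$ concerns only the layers $t-c,\dots,t+c$ and the values of $f$ on diagonal $t$. Given these layers, we decide greedily whether suitable values of $f$ exist. Set $f=0$ at the lowest $K$ points of $\Omega$ on the diagonal. Going upwards, let $f(v+K)$ be the least nonnegative integer that satisfies (P1) at $v$. Fail if it is positive while $v+K\notin\Omega$. This is correct because a smaller value of $f(v)$ only helps at $v$. The resulting values are polynomial in $\nu/\epsilon$.

Hence a dynamic program over $t$, whose state is a choice of $2c$ consecutive layers, finds a plan if one exists. It takes time $(|I|/\epsilon)^{O(c^3)}$. If $\OPT(I)\le1$, then a plan exists by Lemmas~\ref{le:sparse}(a) and~\ref{le:complete}. By Lemmas~\ref{le:sound} and~\ref{le:sparse}(b), any plan gives a schedule of $I$ with makespan at most $1+54\epsilon$. This completes the proof of Theorem~\ref{th:ptas}.

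\section{No EPTAS for rank 2 scheduling}
In this section we show that the exponent in Theorem~\ref{th:ptas} must grow with $1/\epsilon$.

\begin{theorem}\label{th:hard}
$LRS(2)$ has no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$. Under the Exponential Time Hypothesis (ETH), it has no approximation scheme with running time $f(\epsilon)|I|^{o(1/\epsilon)}$ for any function $f$.
\end{theorem}

We reduce from unary multidimensional subset sum. An instance $I_{sum}$ consists of vectors $w_1,\dots,w_r,b\in\mathbb{Z}_{\ge0}^k$ written in unary. The question is whether $\sum_ex_ew_e=b$ for some $x\in\{0,1\}^r$. This problem is W[1]-hard with parameter $k$~\cite[Lemma 3]{GKO}.

Under ETH it cannot be solved in time $f(k)|I_{sum}|^{o(k)}$, by the following standard argument. Take a 3SAT formula with $h$ variables and clauses in total. Write it as $h$ equations in $0/1$ unknowns: $x+\bar x=1$ for each variable, and $\ell_1+\ell_2+\ell_3+y+y'=3$ for each clause, with new unknowns $y,y'$. Each left-hand side is at most 5. Split the equations into $k$ groups of at most $\lceil h/k\rceil$, and merge each group into one equation in base 6. For fixed $k$ this gives an equivalent instance of dimension $k$ and length $2^{O(h/k)}h^{O(1)}$. Choosing $k$ as a large constant, an algorithm as above would solve 3SAT in time $O(2^{\eta h})$ for every $\eta>0$. By the sparsification lemma~\cite{IPZ}, this contradicts ETH.

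Let $\delta=1/(10^5k)$. We construct in polynomial time an instance $I_{sch}$ of $LRS(2)$. Its optimum is at most $1+3\delta$ if $I_{sum}$ has a solution, and at least $1+30\delta$ otherwise. A $(1+\delta)$-approximation distinguishes the two cases, so both parts of Theorem~\ref{th:hard} follow.

\subsection{Construction of the scheduling instance}
For $1\le\rho\le k$, let $W_\rho=\sum_ew_{e,\rho}$. We may assume that $b_\rho\le W_\rho$ and that no $w_e$ is zero. Let
\[
\ell_e=\sum_{\rho=1}^kw_{e,\rho},\qquad W_0=\sum_e\ell_e,\qquad b_0=W_0-\sum_{\rho=1}^kb_\rho .
\]

\noindent\textbf{Machines.} There are $m=2W_0$ machines, numbered $1,\dots,m$. Vector $w_e$ gets a {\em block} of $2\ell_e$ consecutive machines. The machines in even positions of the block have {\em label} 0. Of those in odd positions, exactly $w_{e,\rho}$ have label $\rho$, for $1\le\rho\le k$. So $W_\rho$ machines have label $\rho$, for $0\le\rho\le k$.

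\vskip 1mm\noindent\textbf{Links.} In each block, join positions $h$ and $h+1$ by a {\em link}, of type $Q$ if $h$ is odd and of type $P$ if $h$ is even. Join the first and the last position by a link of type $P'$. Every machine lies on one link of type $Q$ and on one link of type $P$ or $P'$. Every link joins an odd position to an even one.

\vskip 1mm\noindent\textbf{Jobs.} Each job $j$ has a {\em bit}, a {\em weight} $s_j$ and a {\em release index} $r_j$. Each link has two jobs, one with bit 0 and one with bit 1. For $0\le\rho\le k$ there are $W_\rho$ jobs of label $\rho$, and exactly $b_\rho$ of them have bit 1. Table~\ref{ta:jobs} gives the weights and release indices, where $U=100k$.

\begin{table}[!hbp]
\begin{center}
\caption{Jobs with bit $y$}\label{ta:jobs}
\begin{tabular}{|c|c|c|}
\hline Job & Weight & Release index\\
\hline label $\rho$ & $9U+16\rho+y$ & 1\\
\hline link of type $Q$ & $10U+y$ & first machine of the link\\
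\hline link of type $P$ & $13U+2y$ & first machine of the link\\
\hline link of type $P'$ & $13U+8+2y$ & first machine of the link\\
\hline
\end{tabular}
\end{center}
\end{table}

Let $\rho_i$ be the label of machine $i$. Let $\iota_i=1$ if $i$ lies on a link of type $P'$, and $\iota_i=0$ otherwise. The {\em capacity} of machine $i$ is
\[
T_i=32U+16\rho_i+8\iota_i+2<3300k .
\]
Machine $i$ has speed vector $(\delta^{2i},1/T_i)$, and job $j$ has size vector $(\delta^{1-2r_j},s_j)$. Thus
\[
p_{ij}=\delta^{1+2(i-r_j)}+s_j/T_i .
\]
The first term is at most $\delta$ if $i\ge r_j$, and at least $1/\delta$ otherwise.

\vskip 2mm\noindent\textbf{Observation.} The total weight of the jobs equals $\sum_iT_i$.
\vskip 2mm

To see this, give each machine one job of its label and one job from each of its two links. Apart from the bits, these weights add up to $T_i-2$. The bits contribute $W_0$ through the label jobs, $W_0$ through the links of type $Q$, and $2W_0$ through the other links. This is $2m$ in total.

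\subsection{From Subset Sum to Scheduling}
Let $x$ be a solution of $I_{sum}$. In block $e$, set $y=x_e$ in the odd positions and $y=1-x_e$ in the even positions. A machine with value $y$ receives three jobs: a job of its label with bit $y$, the job of its $Q$-link with bit $y$, and the job of its other link with bit $1-y$.

The two machines of a link have opposite values, so every link job is used once. For $\rho\ge1$ we use $\sum_ex_ew_{e,\rho}=b_\rho$ jobs of label $\rho$ with bit 1. For label 0 we use $\sum_e(1-x_e)\ell_e=b_0$ such jobs. So all jobs are scheduled, and none before its release index. Machine $i$ has three jobs of total weight $T_i$, so the makespan is at most $1+3\delta$.

\subsection{From Scheduling to Subset Sum}
Consider a schedule of makespan less than $1+30\delta$. No job is placed before its release index. Since $30\delta<1/T_i$ and weights are integers, machine $i$ carries weight at most $T_i$. By the observation, it carries weight exactly $T_i$.

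\begin{lemma}\label{le:three}
Every machine has exactly three jobs: one of its own label, and one of the type of each of its two links. The bits of its label job, its $Q$-job and its third job are $(1,1,0)$ or $(0,0,1)$.
\end{lemma}
\begin{proof}
All weights are at least $9U$ and $T_i<33U$, so there are at most three jobs. The lower order terms of three weights sum to less than $U$, so the leading terms sum to $32U$. The only way to write 32 as a sum of at most three numbers from $\{9,10,13\}$ is $9+10+13$.

Let $\rho$ be the label of the label job. Let $\iota=1$ if the third job has type $P'$, and $\iota=0$ otherwise. Let $y_1,y_2,y_3$ be the three bits. Then
\[
16\rho+8\iota+(y_1+y_2+2y_3)=16\rho_i+8\iota_i+2 .
\]
The term in parentheses lies between 0 and 4. Hence it equals 2, and $\iota=\iota_i$ and $\rho=\rho_i$.
\end{proof}

\begin{lemma}\label{le:link}
The two jobs of every link are on the two machines of that link.
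\end{lemma}
\begin{proof}
The links of one type span disjoint intervals of machines. We treat them from left to right. By Lemma~\ref{le:three}, both machines of the current link need a job of this type. By induction, the jobs of earlier links are used elsewhere. The jobs of later links are not yet released. Only the two jobs of the current link remain.
\end{proof}

By Lemmas~\ref{le:three} and~\ref{le:link}, two machines joined by a link have opposite bit patterns. So the label jobs in the odd positions of block $e$ all have the same bit, which we call $x_e$. Counting the jobs of label $\rho\ge1$ with bit 1 gives $\sum_ex_ew_{e,\rho}=b_\rho$. Hence $x$ solves $I_{sum}$, and Theorem~\ref{th:hard} is proved.

\end{document}
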